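\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bN}{{\mathbb N}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\hM}{{\widehat{M}}}
\newcommand{\hP}{{\widehat{P}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newenvironment{Proof}[1][Proof]
{\par\noindent\textbf{#1:}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{A Short Proof of the Improbability of Collisions in $n$-Body Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
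\maketitle

\begin{abstract}
Fleischer and Knauf proved that for admissible pair potentials, among them those of Newton and Coulomb, the collision orbits of $n$ bodies form a null set in every energy surface. We deduce their theorem from Liouville's theorem, the Lagrange--Jacobi identity and one elementary inequality. The proof uses neither Poincar\'e surfaces nor collision asymptotics, and it needs only a one-sided virial bound on the potentials.
\end{abstract}

%
\section{Introduction}
%
A solution of Newton's equations
\[
m_i\ddot q_i=-\nabla_{q_i}V(q)\qquad(i=1,\ldots,n),
\]
say with the gravitational potential $V(q)=-\sum_{i<j}m_im_j/\|q_i-q_j\|$, may cease to exist after a finite time. If all positions converge as that time is approached, one speaks of a \emph{collision}. Littlewood asked whether the initial conditions of such solutions form a null set.

{\sc Saari} \cite{Sa1,Sa2} proved that they do, for gravitation and for attracting potentials of degree $-\alpha$ with $\alpha<10/7$. {\sc Fleischer} and {\sc Knauf} \cite{FK1} reached the optimal range $\alpha<2$, allowed non-homogeneous and repelling interactions, and obtained the result on each energy surface. They construct a sequence of Poincar\'e surfaces from the Graf partition and from Jacobi coordinates attached to chains of cluster decompositions. They then apply their theorem \cite{FK2} on wandering orbits that cross surfaces of decreasing area. For attracting homogeneous potentials, {\sc Duignan} and {\sc Quaschner} \cite[Corollary 5.5]{DQ} recently gave a simplified proof. It applies the same method to simpler surfaces, using collision asymptotics obtained from a McGehee blow-up.

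We prove the full theorem of \cite{FK1} by a direct argument. Let $r$ be the distance from a collision subspace of codimension $k\ge2$, let $s$ be the speed perpendicular to it, and set $w(r)=1/(r\log(1/r))$. For small $r$ and $s>0$,
\begin{equation}\label{eq:idea}
\frac{d}{dt}\log\log\frac1r\ \le\ s\,w(r)\ \le\ s^2+s^{2-k}w(r)^k .
\end{equation}
The first term on the right has a finite time integral along \emph{every} collision orbit, by the Lagrange--Jacobi identity. The second has a finite time integral along \emph{almost every} orbit colliding on the subspace, because $s^{2-k}$ cancels the density of Liouville measure and $w^k$ is integrable near $0\in\bR^k$. But the time integral of the left side diverges if $r\to0$.

The ingredients have a history. Proving that almost all orbits of a measure preserving flow avoid a small set, from an integrability condition on the velocity, goes back at least to {\sc Aizenman} \cite{Ai}; see also {\sc Miot} and {\sc Sharples} \cite{MS}. The function $\log\log(1/r)$ is the textbook unbounded element of $W^{1,k}$ in dimension $k$. It expresses the fact that the curves through a point have conformal modulus zero, cf.\ \cite{Va}. Finiteness of the time integral of kinetic energy rests on a classical virial argument and is an intermediate step in \cite[Section 5]{FK1} and \cite[Section 3]{DQ}; we include a short proof. One-sided homogeneity conditions like \eqref{eq:virial} below are used by {\sc Barutello}, {\sc Ferrario} and {\sc Terracini} \cite{BFT}. What we add is the splitting \eqref{eq:idea}, which makes any finer study of the colliding clusters unnecessary.

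Section \ref{sec:statement} states the theorem, and Section \ref{sec:split} sorts the collision orbits by their limits. The second and first terms on the right of \eqref{eq:idea} are integrated in Sections \ref{sec:weight} and \ref{sec:kinetic}, respectively. Section \ref{sec:avoid} concludes the proof. Motion on the line and fixed centers are treated in Section \ref{sec:addenda}.

\medskip
{\bf General Notation:} $C$ stands for finite constants that may differ from line to line. In estimates along an orbit they may depend on the orbit, but never on time. The Euclidean inner product and norm of $\bR^d$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$.

%
\section{Statement of the Main Result}\label{sec:statement}
%
Fix masses $m_1,\ldots,m_n>0$. As a single particle moves freely, we take $n\ge2$. Let
\[
M:=(\bR^d)^n,\qquad
\Delta:=\{q\in M\mid q_i=q_j\text{ for some }i\ne j\},\qquad
\hM:=M\setminus\Delta .
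\]
We equip $M$ with the inner product $\langle q,q'\rangle_M:=\sum_i m_i\langle q_i,q_i'\rangle$ and its norm $|\cdot|$. We work with the velocities $v_i=p_i/m_i$ in place of the momenta, so that phase space is $\hP:=\hM\times M$. In $\langle\cdot,\cdot\rangle_M$-orthonormal coordinates the canonical volume is $dq\,dv$. The Hamiltonian is
\[
H(q,v):=K(v)+V(q),\qquad K(v):=\tfrac12|v|^2,\qquad
V(q):=\sum_{i<j}V_{i,j}(q_i-q_j),
\]
with $V_{i,j}\in C^2(\bR^d\setminus\{0\},\bR)$. The equations of motion are $\dot q=v$ and
\begin{equation}\label{eq:newton}
\langle e,\dot v\rangle_M=-\sum_{i<j}\big\langle e_i-e_j,\nabla V_{i,j}(q_i-q_j)\big\rangle
\qquad(e\in M).
\end{equation}
Write $\Phi_t(x)=(q(t),v(t))$ for the maximal solution starting at $x\in\hP$, and $T(x)\in(0,\infty]$ for its escape time. The set of collision points is
\[
\Coll:=\Big\{x\in\hP\ \Big|\ T(x)<\infty\text{ and }
q^*:=\lim_{t\nearrow T(x)}q(t)\text{ exists in }M\Big\}.
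\]
It is a Borel set, since $T$ is lower semi-continuous and the Cauchy criterion can be tested at rational multiples of $T(x)$.

For $E\in\bR$ let $\Sigma_E$ be the level set $H^{-1}(E)$ without its rest points, which do not belong to $\Coll$. Put $\Coll_E:=\Coll\cap\,\Sigma_E$. The \emph{Liouville measure} $\sigma_E$ is obtained by restricting to the hypersurface $\Sigma_E$ any form $\sigma$ with $dH\wedge\sigma=dq\,dv$. By Liouville's theorem, $\Phi_t$ maps $\{x\in\Sigma_E\mid T(x)>t\}$ diffeomorphically onto an open subset of $\Sigma_E$ and preserves $\sigma_E$. So for Borel functions $f\ge0$,
\begin{equation}\label{eq:liouville}
\int_{\{T>t\}}f\circ\Phi_t\;d\sigma_E\ \le\ \int_{\Sigma_E}f\,d\sigma_E\qquad(t\ge0).
\end{equation}

The following class of potentials is the one of \cite{FK1}.

\begin{Definition}\label{def:adm}
$V$ is {\bf admissible} if the $V_{i,j}$ tend to zero at infinity, if $D^2V_{i,j}(u)=\cO(\|u\|^{-\alpha-2})$ near $0$ for some $\alpha\in(0,2)$, and if, with a constant $C_V$, one of the following holds for all $i<j$ and $0<\|u\|\le1$:
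\begin{enumerate}
\item
$\big|\langle u/\|u\|,\nabla V_{i,j}(u)\rangle+\alpha Z_{i,j}\|u\|^{-\alpha-1}\big|\le C_V$, with constants $Z_{i,j}\in\bR$;
\item
$V_{i,j}$ is bounded above, and
$\langle u,\nabla V_{i,j}(u)\rangle\le C_V+\alpha\max(-V_{i,j}(u),0)$.
\end{enumerate}
\end{Definition}

We need just one consequence of this definition.

\begin{Lemma}[Virial Bound]\label{lem:virial}
If $V$ is admissible, then
\begin{equation}\label{eq:virial}
\langle u,\nabla V_{i,j}(u)\rangle+\alpha V_{i,j}(u)\le C
\qquad(0<\|u\|\le1,\ i<j).
\end{equation}
\end{Lemma}
\begin{Proof}
In Case 1, $W(u):=V_{i,j}(u)-Z_{i,j}\|u\|^{-\alpha}$ has a bounded radial derivative on the punctured unit ball. Being bounded on the unit sphere, $W$ is bounded on that ball, too. The left side of \eqref{eq:virial} equals $\langle u,\nabla W(u)\rangle+\alpha W(u)$ and is thus bounded. In Case 2 the left side is at most $C_V+\alpha\max(V_{i,j}(u),0)\le C$.
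\end{Proof}

\begin{Theorem}\label{thm:main}
Let $d\ge2$, and let $V$ satisfy \eqref{eq:virial} for some $\alpha\in(0,2)$. Then
\[
\sigma_E(\Coll_E)=0\qquad\text{for every }E\in\bR .
\]
In particular this holds for all admissible potentials.
\end{Theorem}
Integrating over $E$, one sees that $\Coll$ is also a Lebesgue null set in $\hP$.

\begin{Example}[Beyond Admissibility]
For $V_{i,j}(u)=Z\|u\|^{-\beta}$ the left side of \eqref{eq:virial} is $(\alpha-\beta)Z\|u\|^{-\beta}$. So some pairs may attract with exponents $\beta\le\alpha$ while others repel with arbitrarily large exponents $\beta\ge\alpha$.
\hfill$\Diamond$
\end{Example}

%
\section{Splitting Configuration Space}\label{sec:split}
%
Let $\cC$ be a partition of $\{1,\ldots,n\}$ into $|\cC|<n$ blocks, and write $i\sim j$ if $i$ and $j$ share a block. The \emph{collision subspace}
\[
\Delta_\cC:=\{q\in M\mid q_i=q_j\text{ whenever }i\sim j\}\ \subseteq\ \Delta
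\]
has codimension
\begin{equation}\label{eq:codim}
k:=d\,(n-|\cC|)\ \ge\ 2 .
\end{equation}
We split $q=q^\parallel+q^\perp$ and $v=v^\parallel+v^\perp$ into \emph{external} parts in $\Delta_\cC$ and \emph{internal} parts in its $\langle\cdot,\cdot\rangle_M$-orthogonal complement, which we identify isometrically with $\bR^k$. On $\hP$ we set
\[
r:=|q^\perp|>0,\qquad s:=|v^\perp|\ge0 .
\]
Then $s^2\le 2K$, and $|\dot r|\le s$ along every orbit. Finally, let
\[
\Coll_{E,\cC}:=\{x\in\Coll_E\mid q_i^*=q_j^*\text{ if and only if }i\sim j\}.
\]

\begin{Lemma}[External Coordinates]\label{lem:ext}
The finitely many sets $\Coll_{E,\cC}$ cover $\Coll_E$. For $x\in\Coll_{E,\cC}$, both $q^\parallel$ and $v^\parallel$ are bounded on $[0,T(x))$, and $r\to0$ as $t\nearrow T(x)$.
\end{Lemma}
\begin{Proof}
Let $x\in\Coll_E$. If $q^*\notin\Delta$, then $q(t)$ stays in a compact subset of $\hM$. By conservation of energy $\Phi_t(x)$ then stays in a compact subset of $\hP$, contradicting $T(x)<\infty$. So $q^*\in\Delta$, which is the first claim.

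For $x\in\Coll_{E,\cC}$ we have $q^*\in\Delta_\cC$, so $q^\parallel\to q^*$ and $r\to0$. Take $e\in\Delta_\cC$ in \eqref{eq:newton}. The terms with $i\sim j$ vanish, and the others are bounded because $q_i^*\ne q_j^*$. Hence $\dot v^\parallel$ is bounded on the finite interval $[0,T(x))$, and so is $v^\parallel$.
\end{Proof}

From now on $E$ and $\cC$ are fixed.

%
\section{Definition and Time Integral of the Weight}\label{sec:weight}
%
Let $w(r):=1/(r\log(1/r))$ for $0<r<\frac12$, and $w(r):=0$ for $r\ge\frac12$. Since $k\ge2$,
\begin{equation}\label{eq:wk}
\int_{\bR^k}w(|z|)^k\,dz
=\operatorname{vol}(S^{k-1})\int_0^{1/2}\frac{dr}{r\,(\log(1/r))^k}<\infty .
\end{equation}
We define the \emph{weight} $F:\hP\to[0,\infty)$ by
\[
F:=s^{2-k}\,w(r)^k\quad\text{if }s>0,\qquad F:=0\quad\text{if }s=0 .
\]
It satisfies
\begin{equation}\label{eq:split}
s\,w(r)\le s^2+F .
\end{equation}
Indeed, $sw\le s^2$ unless $0<s<w$, and in that case $F=sw\,(w/s)^{k-1}\ge sw$.

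\begin{Proposition}[Integral of the Weight]\label{prop:weight}
For $\sigma_E$-almost every $x\in\Coll_{E,\cC}$,
\[
\int_0^{T(x)}F(\Phi_t(x))\,dt<\infty .
\]
\end{Proposition}
\begin{Proof}
Where $s>0$, write $v^\perp=s\theta$ with $\theta\in S^{k-1}$. Then
\[
dq\,dv=s^{k-1}\,ds\,d\theta\,dq\,dv^\parallel
\qquad\text{and}\qquad
H=\tfrac12s^2+\tfrac12|v^\parallel|^2+V(q).
\]
The equation $H=E$ determines $s$, so $(\theta,q,v^\parallel)$ are coordinates on $\Sigma_E\cap\{s>0\}$. As $\partial H/\partial s=s$, in these coordinates
\begin{equation}\label{eq:density}
d\sigma_E=s^{k-2}\,d\theta\,dq\,dv^\parallel,
\qquad\text{so}\qquad
F\,d\sigma_E=w(|q^\perp|)^k\,d\theta\,dq^\perp\,dq^\parallel\,dv^\parallel .
\end{equation}
For $R\in\bN$ let $F_R$ equal $F$ where $|q^\parallel|\le R$ and $|v^\parallel|\le R$, and zero elsewhere. By \eqref{eq:wk} and \eqref{eq:density}, $F_R$ is $\sigma_E$-integrable. Tonelli's theorem and \eqref{eq:liouville} give
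\begin{align*}
\int_{\Sigma_E}\int_0^{\min(T(x),R)}F_R(\Phi_t(x))\,dt\,d\sigma_E(x)
&=\int_0^R\int_{\{T>t\}}F_R\circ\Phi_t\;d\sigma_E\,dt\\
&\le R\int_{\Sigma_E}F_R\,d\sigma_E<\infty .
\end{align*}
So for $x$ outside one null set, the inner integral on the left is finite for all $R\in\bN$. For $x\in\Coll_{E,\cC}$ and $R$ large enough, it equals $\int_0^{T(x)}F(\Phi_t(x))\,dt$ by Lemma \ref{lem:ext}.
\end{Proof}

\begin{Remark}[Subclusters]
Tight subclusters can make $|V|$ and $s$ arbitrarily large at a given distance $r$ from $\Delta_\cC$. This is the difficulty that the Graf partition and the Jacobi coordinates address in \cite{FK1}. It does not arise here, because the density of $F\,d\sigma_E$ in \eqref{eq:density} does not contain $V$. The potential only restricts the range of the coordinates.
\hfill$\Diamond$
\end{Remark}

%
\section{Time Integral of Kinetic Energy}\label{sec:kinetic}
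%
Hypothesis \eqref{eq:virial} enters only in this section. We take the moment of inertia about the limit configuration $q^*$, which handles partial and simultaneous collisions together.

\begin{Proposition}[Integral of Kinetic Energy]\label{prop:kinetic}
For every $x\in\Coll_{E,\cC}$,
\[
\int_0^{T(x)}K(v(t))\,dt<\infty .
\]
\end{Proposition}
\begin{Proof}
Let $e(t):=q(t)-q^*$ and $J:=\frac12|e|^2$, so that $\ddot J=2K+\langle e,\dot v\rangle_M$. From \eqref{eq:newton} and $K+V=E$ we get the Lagrange--Jacobi identity
\[
\ddot J=(2-\alpha)K+\alpha E
-\sum_{i<j}\Big[\big\langle e_i-e_j,\nabla V_{i,j}(q_i-q_j)\big\rangle+\alpha V_{i,j}(q_i-q_j)\Big].
\]
If $i\sim j$, then $e_i-e_j=q_i-q_j\to0$, and by \eqref{eq:virial} the bracket is bounded above for $t$ near $T(x)$. If $i\nsim j$, the bracket has a finite limit. Hence $(2-\alpha)K\le\ddot J+C$ on some interval $[t_0,T(x))$, with $C\ge0$.

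Since $J$ is positive and tends to zero, there are times $t_\ell\nearrow T(x)$ in this interval with $\dot J(t_\ell)\le0$. For these,
\[
(2-\alpha)\int_{t_0}^{t_\ell}K\,dt\ \le\ -\dot J(t_0)+C\,T(x).
\]
As $\alpha<2$, the claim follows on letting $\ell\to\infty$.
\end{Proof}

%
\section{Avoiding the Collision Subspaces}\label{sec:avoid}
%
\begin{Proof}[Proof of Theorem \ref{thm:main}]
Let $x\in\Coll_{E,\cC}$. Along its orbit $r\to0$, so $\log\log(1/r)\to\infty$. Once $r<\frac12$, inequality \eqref{eq:split} gives
\[
\frac{d}{dt}\log\log\frac1r\ =\ -\dot r\,w(r)\ \le\ s\,w(r)\ \le\ 2K+F .
\]
The time integral of $K$ is finite by Proposition \ref{prop:kinetic}. Therefore
\[
\int_0^{T(x)}F(\Phi_t(x))\,dt=\infty\qquad\text{for every }x\in\Coll_{E,\cC}.
\]
By Proposition \ref{prop:weight} this forces $\sigma_E(\Coll_{E,\cC})=0$. By Lemma \ref{lem:ext}, finitely many such sets cover $\Coll_E$. Admissible potentials are included by Lemma \ref{lem:virial}.
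\end{Proof}

%
\section{Addenda}\label{sec:addenda}
%
The two variants stated in \cite[Section 7]{FK1} follow in the same way, again under the virial bound alone.

\paragraph{Motion on the Line}\quad\\
The assumption $d\ge2$ served only to ensure $k\ge2$ in \eqref{eq:codim}. For $d=1$ we still have $k\ge2$ unless $|\cC|=n-1$, that is, unless the collision consists of a single binary one. This proves:

\begin{Theorem}
Let $d=1$, and let $V$ satisfy \eqref{eq:virial} for some $\alpha\in(0,2)$. Then for every $E\in\bR$, the points of $\Coll_E$ with $q_i^*=q_j^*$ for more than one pair $i<j$ form a $\sigma_E$-null set.
\end{Theorem}

\paragraph{Fixed Centers}\quad\\
Let $d\ge2$. Add to $V$ finitely many terms $W_{i,l}(q_i-c_l)$, where $c_l\in\bR^d$ and the $W_{i,l}\in C^2(\bR^d\setminus\{0\},\bR)$ satisfy \eqref{eq:virial} with the same $\alpha$. Enlarge $\Delta$ by the sets $\{q_i=c_l\}$. The role of $\Delta_\cC$ is now played by the affine subspace defined by those equations $q_i=q_j$ and $q_i=c_l$ that hold at $q^*$. There are finitely many such subspaces, each of codimension at least $d$, and we split $q$ relative to an origin in the one considered.

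The sum in \eqref{eq:newton} gains the terms $\langle e_i,\nabla W_{i,l}(q_i-c_l)\rangle$. If $q_i^*\ne c_l$, then $W_{i,l}$ and its gradient are bounded along the orbit. If $q_i^*=c_l$, then $e_i=0$ for $e$ tangent to the subspace, while $e_i=q_i-c_l$ for $e=q-q^*$. These are the properties used in Lemma \ref{lem:ext} and Proposition \ref{prop:kinetic}. Sections \ref{sec:weight} and \ref{sec:avoid} do not depend on the form of $V$, so Theorem \ref{thm:main} remains valid.

\end{document}
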